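\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title{The Jones polynomial classifies almost all 2-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Schiffler showed that the Jones polynomial of a 2-bridge link is a specialization of a cluster variable. Examples of Kanenobu show that this specialization can take the same value on arbitrarily many knots.

We prove that it almost never loses information. All but an exponentially small proportion of the 2-bridge links with $c$ crossings are distinguished from every other 2-bridge link by their Jones polynomial. As a consequence, the 2-bridge knots with $c$ crossings have asymptotically $2^{c-2}/3$ different Jones polynomials.

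The analogous statement holds for the denominators of $q$-deformed rational numbers. We also give a subexponential bound for the number of 2-bridge links with any given Jones polynomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect 1}
A basic question about the Jones polynomial \cite{J} is how well it tells links apart. For alternating links the typical answer is negative. Lacabanne, Tubbenhauer, Vaz and Zhang \cite{LTVZ} proved that the proportion of alternating links that it detects decays exponentially with the number of crossings.

The 2-bridge links are a natural test case for a positive answer. They are classified by continued fractions \cite{Sc}, their number grows exponentially \cite{ES}, and their Jones polynomials are known explicitly. Lee and Schiffler \cite{LS} proved that the Jones polynomial of a 2-bridge link is, up to a monomial, a one-variable specialization of the cluster variable attached to its continued fraction. This formula has since become part of the theory of $q$-deformed rational numbers \cite{MO,BBL}.

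The specialization is not injective. Kanenobu \cite{K1} constructed arbitrarily large sets of 2-bridge knots with a common Jones polynomial. Kanenobu and Sumi \cite{KS} tabulated such coincidences through 22 crossings, and Lawrence and Rosenstein \cite{LR} found moves on continued fractions that produce them. These works supply coincidences, but do not bound their number. We are not aware of an earlier result showing that even a positive proportion of the 2-bridge knots is free of them.

In this paper links are unoriented, and a chiral link is regarded as different from its mirror image. The Jones polynomial is then well defined up to a power of $t$. We call a 2-bridge link \emph{exceptional} if some other 2-bridge link has the same Jones polynomial up to a factor $\pm t^{j}$, with $j\in\frac12\ZZ$. There are asymptotically $2^{c-3}$ 2-bridge links with $c$ crossings, and two thirds of them are knots. Our main result is the following.

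\begin{thm}[Theorem \ref{thm main}]
There is a constant $\eta>0$ such that the number of exceptional 2-bridge links with $c$ crossings is $O(2^{(1-\eta)c})$.
\end{thm}

Thus, outside an exponentially small set, the Jones polynomial is a complete invariant of 2-bridge links. The same follows for every invariant that determines it, such as the HOMFLY-PT polynomial, the Kauffman polynomial and Khovanov homology. We also obtain the asymptotic number of Jones polynomials of 2-bridge knots in Corollary \ref{cor count}.

If all coefficient variables of the cluster variable are specialized to the same value $q$, one obtains the polynomials that define the $q$-deformed rationals of Morier-Genoud and Ovsienko \cite{MO}. Kogiso, Miyamoto, Ren, Wakui and Yanagawa \cite{KMRWY} studied when two fractions $a/p$ and $a'/p$ have the same $q$-deformed denominator. They showed that $aa'\equiv-1 \pmod p$ is sufficient, and that there are further coincidences for composite $p$. Our proof shows that these are rare.

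\begin{thm}[Theorem \ref{thm q}]
Among the $2^{c-2}$ reduced fractions $a/p\in(0,1)$ whose continued fraction has entry sum $c$, all but $O(2^{(1-\eta)c})$ have the following property. If $a'/p'\in(0,1)$ is reduced and has the same $q$-deformed denominator as $a/p$, then $p'=p$, and $a'=a$ or $aa'\equiv-1\pmod p$.
\end{thm}

For the exceptional links we have the following bounds.

\begin{thm}[Theorem \ref{thm every} and Proposition \ref{prop lower}]
A 2-bridge link with $c$ crossings shares its Jones polynomial with at most $2^{O(c/\log c)}$ other 2-bridge links. For $c\ge13$, there are at least $2^{c/3-5}$ exceptional links with $c$ crossings.
\end{thm}

We do not classify the exceptional links, and our constant $\eta$ is very small. We also make no statement about links of higher bridge number that have the Jones polynomial of a 2-bridge link.

The proof of the main theorem starts from a product formula. We encode the link by a binary word $w$ and show that its Jones polynomial determines a product of two power series. The first series encodes $w$ read from the left, and the second encodes $w$ read from the right. Hence two words with the same Jones polynomial can be compared letter by letter, from both ends at once. The second word must either copy the first one or restrict its next letters. Copying turns out to be restrictive as well, as soon as the two words have differed once.

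Some ingredients are known. The matrix identities behind the product formula reflect Squier's unitarity of the Burau representation \cite{Sq}, and closely related identities appear in \cite{K2,KMRWY}. The fact that an initial part of a continued fraction determines the first coefficients of its $q$-deformation is due to Morier-Genoud and Ovsienko \cite{MO2}. The idea of recovering a binary word from its two ends is used, for a different invariant, by Acharya, Das, Milenkovic, Orlitsky and Pan \cite{ADMOP}.

Section \ref{sect words} sets up the correspondence between words, fractions and links. In section \ref{sect Jones}, we write the Jones polynomial as a matrix entry and prove the product formula. Section \ref{sect series} contains the expansions of its two factors, and section \ref{sect tree} contains the lemmas that restrict coincidences. The theorems are proved in section \ref{sect main}, which ends with examples.

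\section{Continued fractions and binary words}\label{sect words}
A \emph{word} of length $n$ is an element $w=w_1\cdots w_n$ of $\{0,1\}^n$. We write $\rev w$ for the reversed word, and $w^c$ for the word obtained by exchanging the letters $0$ and $1$. A \emph{run} is a maximal block of equal consecutive letters, and $r(w)$ denotes the number of runs of $w$. Let
\[
M_0=\begin{pmatrix}q&0\\q&1\end{pmatrix},\qquad
M_1=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
M_w=M_{w_1}\cdots M_{w_n}.
\]
Then $\det M_w=q^n$. Let $\varphi_w$ be the fractional linear map with matrix $M_w$, so that
\[
\varphi_0(z)=\frac{qz}{1+qz},\qquad \varphi_1(z)=1+qz .
\]
Throughout the paper, $\kappa=1-q+q^2$.

\begin{lem}\label{lem sym}
Let
\[
G=\begin{pmatrix}q-1&q\\q&q-q^2\end{pmatrix},\qquad
H=\begin{pmatrix}q-1&1\\q&1-q\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For every word $w$ of length $n$,
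\[
GM_w^{T}=M_{\rev w}\,G,\qquad HM_w=M_{w^c}H,\qquad q^nM_w(q^{-1})=S\,M_{w^c}(q)\,S .
\]
Moreover
\begin{gather*}
G\,(q,1)^T=q\,(q,1)^T,\qquad G\,(q^2,1)^T=q\kappa\,(1,1)^T,\\
H\,(q,1)^T=\kappa\,(1,1)^T,\qquad (q,1)H=(q^2,1),\qquad (q^2,1)H=\kappa\,(q,1).
\end{gather*}
\end{lem}
\begin{proof}
It suffices to check the first three identities for $w=0$ and $w=1$. These cases and the remaining identities are direct multiplications.
\end{proof}

\subsection{Fractions}
In this subsection $q=1$. Write $\varphi_{0w}(1)=a(w)/p(w)$ in lowest terms. By the Euclidean algorithm, this is a bijection from words to fractions in $(0,1)$. If $p/a=[a_1,\ldots,a_k]$ with $a_k\ge2$, then the runs of $0w$ have lengths $a_1,\ldots,a_{k-1},a_k-1$. In particular $a_1+\cdots+a_k=n+2$.

\begin{lem}\label{lem frac}
Let $p=p(w)$. Then $p(\rev w)=p(w^c)=p$, and
\[
a(w)\,a(\rev w)\equiv1\pmod p,\qquad a(w^c)=p-a(w).
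\]
\end{lem}
\begin{proof}
The matrix $M_{0w0}$ has determinant $1$ and first column $(a(w),p)^T$. Since $G=S$ for $q=1$, reversing the word exchanges the two diagonal entries of this matrix and fixes the other two. This proves the statements about $\rev w$. Those about $w^c$ follow from $\varphi_{w^c}(1)=1/\varphi_w(1)$ and $\varphi_0(1/z)=1-\varphi_0(z)$.
\end{proof}

\subsection{Links}\label{sect links}
Let $C(w)$ be the denominator closure of the rational tangle with fraction $a(w)/p(w)$. By a 2-bridge link we mean a link of this form, so the unknot and the unlink are excluded. The opposite convention for tangles replaces every link by its mirror image and does not affect our results. We use the following standard facts, see \cite{Sc,KL,ES}.
\begin{itemize}
\item[(a)] $C(w)$ has crossing number $n+2$, and it is a knot if and only if $p(w)$ is odd.
\item[(b)] $C(w)$ and $C(w')$ are isotopic if and only if $p(w')=p(w)$ and $a(w')\equiv a(w)^{\pm1}\pmod{p(w)}$. By Lemma \ref{lem frac}, this means that $w'\in\{w,\rev w\}$.
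\item[(c)] With $n+2$ crossings, there are $2^n/3+O(2^{n/2})$ 2-bridge knots and $2^n/6+O(2^{n/2})$ 2-bridge links with two components.
\end{itemize}

\section{Jones polynomial}\label{sect Jones}
For a word $w$ of length $n$, we define four polynomials in $q$ by
\[
\begin{pmatrix}U_w&P_w\\Q_w&J_w\end{pmatrix}
=\begin{pmatrix}q^2&1\\q&1\end{pmatrix}M_w\begin{pmatrix}1&q\\1&1\end{pmatrix}.
\]
They have nonnegative coefficients and constant term $1$. Taking determinants gives
\begin{equation}\label{eq det}
P_wQ_w-U_wJ_w=q^{n+1}(1-q)^2 .
\end{equation}

\begin{lem}\label{lem four}
\begin{itemize}
\item[{\rm(a)}] $J_{\rev w}=J_w$ and $P_{\rev w}=\kappa Q_w$.
\item[{\rm(b)}] $U_{w^c}=J_w$ and $\kappa Q_{w^c}=P_w$.
\item[{\rm(c)}] $J_{w^c}(q)=q^{n+2}J_w(q^{-1})$ and $Q_{w^c}(q)=q^{n+1}Q_w(q^{-1})$. In particular, $\deg J_w=n+2$ and $\deg Q_w=n+1$.
\end{itemize}
\end{lem}
\begin{proof}
We use Lemma \ref{lem sym}. For (a), multiply
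\begin{equation}\label{eq rows}
q\,M_{\rev w}\,(q,1)^T=G\,M_w^T\,(q,1)^T
\end{equation}
on the left by $(q,1)$ and by $(q^2,1)$, noting that $G$ is symmetric. For (b), do the same with $\kappa M_{w^c}(1,1)^T=HM_w(q,1)^T$. Part (c) follows from the identity involving $S$.
\end{proof}

The next result is the formula of \cite{LS} in matrix form, compare \cite{MO,BBL}. We include a proof in our conventions.

\begin{prop}\label{prop Jones}
For any orientation, the Jones polynomial of $C(w)$ is $\pm t^{j}J_w(-t^{-1})$ for some $j\in\frac12\ZZ$.
\end{prop}
\begin{proof}
We use the Kauffman bracket \cite[Chapter 3]{L}, and put $s=-A^{-4}$. Write the bracket of a tangle as $x_1\langle\infty\rangle+A^2x_2\langle0\rangle$. A single crossing has bracket $A\langle0\rangle+A^{-1}\langle\infty\rangle$, and a circle has value $-A^2-A^{-2}$. Hence adding a crossing on the right multiplies $(x_1,x_2)^T$ by $AM_1(s)$, and adding one at the bottom multiplies it by $-A^3M_0(s)$. The denominator closure has bracket $A^2((s-1)x_1+x_2)$.

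Our tangle is built from the tangle $\infty$ according to the word $0w0$. Up to a signed power of $A$, the bracket of $C(w)$ is therefore
\[
(s-1,1)\,M_0M_wM_0\,(1,0)^T=s\,U_w(s)=s^{n+3}J_w(s^{-1}),
\]
by Lemma \ref{lem four}. Now substitute $t=A^{-4}$.
\end{proof}

Since $J_w(0)=1$, two links $C(w)$ and $C(w')$ have the same Jones polynomial up to $\pm t^j$ if and only if $J_w=J_{w'}$. The $q$-deformation of $a(w)/p(w)$ defined in \cite{MO} is the rational function $\varphi_{0w}(1)$, and its denominator is $Q_w$.

\subsection{The product formula}
We treat $J_w$ and $Q_w$ together. From now on, we fix one of the two rows of the following table.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $F_w$ & $w^\dagger$ & $\zeta$\\ \hline
Jones polynomial & $J_w$ & $\rev w$\rule{0pt}{14pt} & $q$\\
$q$-denominator & $Q_w$ & $(\rev w)^c$ & $1$\\ \hline
\end{tabular}
\end{center}
In both cases $F_w=(q,1)M_w(\zeta,1)^T$. By Lemma \ref{lem four}, we have $F_{w^\dagger}=F_w$, and $F_w$ determines the length of $w$. For a word $u$ and $z\in\ZZ[[q]]$, let
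\begin{equation}\label{eq X}
X(u,z)=\frac{(q^2,1)M_u(z,1)^T}{(q,1)M_u(z,1)^T}=1-(1-q)\,\varphi_{0u}(z).
\end{equation}
This is a power series with constant term $1$, and $X(ux,z)=X(u,\varphi_x(z))$ for every word $x$.

\begin{prop}\label{prop product}
If $F_w=F_{w'}$, then
\begin{equation}\label{eq product}
X(w,\zeta)\,X(w^\dagger,\zeta)=X(w',\zeta)\,X(w'^\dagger,\zeta).
\end{equation}
\end{prop}
\begin{proof}
In the first case, Lemma \ref{lem four} and equation (\ref{eq det}) show that the left hand side is
\begin{equation}\label{eq Jproduct}
\frac{P_wP_{\rev w}}{J_w^2}=\frac{\kappa P_wQ_w}{J_w^2}
=\kappa\,\frac{q^{n+2}J_w(q^{-1})J_w(q)+q^{n+1}(1-q)^2}{J_w(q)^2}.
\end{equation}
In the second case $U_{w^\dagger}=J_w$, and the left hand side is
\[
\frac{U_wJ_w}{Q_w^2}=\frac{\kappa\, q^{n+1}Q_w(q^{-1})Q_w(q)-q^{n+1}(1-q)^2}{Q_w(q)^2}.
\]
In both cases it depends only on $F_w$.
\end{proof}

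\section{Power series expansions}\label{sect series}
We denote by $\val$ the order of vanishing of a power series at $q=0$.

\begin{lem}\label{lem val}
Let $y,z\in\ZZ[[q]]$.
\begin{itemize}
\item[{\rm(a)}] If $x$ has length at least $2$, then $\varphi_x(z)\equiv x_1+x_2q\pmod{q^2}$.
\item[{\rm(b)}] If the first letter in which $x$ and $x'$ differ is the $j$-th, then $\val(\varphi_x(y)-\varphi_{x'}(z))=j-1$.
\end{itemize}
\end{lem}
\begin{proof}
For $i=0,1$, we have $\varphi_i(z)\equiv i+qz\pmod {q^2}$, and $\varphi_i(y)-\varphi_i(z)$ is $q(y-z)$ times a unit.
\end{proof}

For a word $u$ of length $k\ge1$, let $(c_u,d_u)=(q,1)M_u$, and let $b_u$ be the second entry of $(q^2,1)M_u$. Let $\nu(u)$ be the number of occurrences of $01$ in $u$. Since $(c,d)M_0=(q(c+d),d)$ and $(c,d)M_1=(qc,c+d)$, induction on $k$ gives
\begin{equation}\label{eq bcd}
c_u\equiv(1-u_k)q,\qquad d_u\equiv1+(\nu(u)+u_1)q,\qquad b_u\equiv1+\nu(u)q\pmod{q^2}.
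\end{equation}
The map $z\mapsto X(u,z)$ is fractional linear with determinant $-q^{k+1}(1-q)$. Therefore
\begin{equation}\label{eq diff}
X(u,y)-X(u,z)=-\frac{q^{k+1}(1-q)(y-z)}{(c_uy+d_u)(c_uz+d_u)} .
\end{equation}
The next lemma describes the effect of the two letters that follow $u$.

\begin{lem}\label{lem expansion}
Let $u$ have length $k\ge1$, and let $z\equiv x_1+x_2q\pmod{q^2}$ with $x_1,x_2\in\{0,1\}$. Then
\[
\log X(u,z)\equiv\log X(u,0)-q^{k+1}(1-q)\Big(x_1+\big(x_2-x_1\,r(u)\big)q\Big)\pmod{q^{k+3}}.
\]
\end{lem}
\begin{proof}
Since $X(u,0)=b_u/d_u$, equation (\ref{eq diff}) gives
\[
\frac{X(u,z)}{X(u,0)}=1-q^{k+1}(1-q)\,\frac{z}{b_u(c_uz+d_u)} .
\]
If $x_1=0$, the last fraction is $x_2q$ modulo $q^2$. If $x_1=1$, then by (\ref{eq bcd}) its denominator is
\[
1+(2\nu(u)+u_1+1-u_k)\,q=1+r(u)\,q
\]
modulo $q^2$, because $u$ contains $\nu(u)+u_1-u_k$ occurrences of $10$. Now take logarithms and use $2k+2\ge k+3$.
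\end{proof}

\section{The tree of coincidences}\label{sect tree}
Fix $n\ge2$ and let $K=\lfloor n/2\rfloor$.

\begin{definition}
A \emph{coincidence} is an ordered pair $(w,w')$ of words of length $n$ with $F_w=F_{w'}$ and $w'\notin\{w,w^\dagger\}$. In this situation, we call $w$ \emph{exceptional} and $w'$ a \emph{partner} of $w$.

For $0\le k\le K$, the \emph{state at time $k$} of the coincidence is the quadruple $(u,v,u',v')$ of the prefixes of length $k$ of $w,w^\dagger,w',w'^\dagger$.
\end{definition}

The states of all coincidences form a rooted tree. A child of a state is obtained by appending one letter to each of the four words. A state at time $K$ determines $w$ up to at most one letter. Replacing $w$ by $w^\dagger$ exchanges $u$ and $v$, and replacing $w'$ by $w'^\dagger$ exchanges $u'$ and $v'$, so the tree is invariant under both exchanges.

We say that position $j$ of a state is \emph{straight} if $(u'_j,v'_j)=(u_j,v_j)$, and \emph{crossed} if $(u'_j,v'_j)=(v_j,u_j)$. A position may be both or neither.

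\subsection{Appending one letter}
For a state $(u,v,u',v')$, let
\[
\tau=r(u)-r(v),\qquad\tau'=r(u')-r(v').
\]
We call the state \emph{separated} if $|\tau|\ge5$ and $|\tau'|\ge5$.

\begin{lem}\label{lem step}
A separated state at time $k<K$ has at most four children. If it has exactly four, then in each of them position $k+1$ is straight if $\tau\tau'>0$, and crossed if $\tau\tau'<0$.
\end{lem}
\begin{proof}
Note that $1\le k\le n-2$. Consider a child with appended letters $(\alpha,\beta,\alpha',\beta')$, and a coincidence that realizes it. Take logarithms in (\ref{eq product}), and apply Lemma \ref{lem val}(a) and Lemma \ref{lem expansion} to the four factors. The Laurent series
\[
E=\frac{\log X(u,0)+\log X(v,0)-\log X(u',0)-\log X(v',0)}{q^{k+1}(1-q)}
\]
depends only on the given state, and we obtain
\[
E\equiv(\alpha+\beta-\alpha'-\beta')+(e-\Lambda)\,q\pmod{q^2},
\]
where
\[
\Lambda=\alpha\, r(u)+\beta\, r(v)-\alpha'r(u')-\beta'r(v').
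\]
Here $e$ is the alternating sum of the four letters in position $k+2$, so $|e|\le2$. Thus $\alpha+\beta-\alpha'-\beta'$ has the same value for all children, and the values of $\Lambda$ for any two children differ by at most $4$.

If two children had the same $(\alpha,\beta)$, their pairs $(\alpha',\beta')$ would be $(1,0)$ and $(0,1)$. Their values of $\Lambda$ would then differ by $|\tau'|\ge5$, which is impossible. In the same way, no two children have the same $(\alpha',\beta')$. In particular there are at most four children.

Suppose there are four. Then $(\alpha,\beta)\mapsto(\alpha',\beta')$ is a permutation of $\{0,1\}^2$ that changes the sum of the entries by a constant. This constant must be $0$, so the permutation is the identity or the exchange of the two entries. Comparing the children with $(\alpha,\beta)=(1,0)$ and $(0,1)$, we get $|\tau-\tau'|\le4$ in the first case and $|\tau+\tau'|\le4$ in the second. Hence $\tau\tau'>0$ in the first case and $\tau\tau'<0$ in the second.
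\end{proof}

\subsection{Copying after a difference}
The following lemma shows that the words of a coincidence rarely agree on a long interval that follows a disagreement.

\begin{lem}\label{lem copy}
Let $(u,v,u',v')$ be a state at time $k\ge1$ whose position $k$ is not straight, and let $1\le\ell\le K-k$. Then at most $4^{\ell}\,2^{2-\ell/2}$ states at time $k+\ell$ extend it and are straight in all positions $k+1,\ldots,k+\ell$. The same holds with `crossed' in place of `straight'.
\end{lem}
\begin{proof}
By the symmetries of the tree, it suffices to treat the straight case with $u_k\ne u'_k$. We have to count pairs $(x,y)$ of words of length $\ell$ such that $(ux,vy,u'x,v'y)$ is a state. Fix $y$, and let
\[
\lambda=X(v',\varphi_y(0))/X(v,\varphi_y(0)).
\]
By (\ref{eq diff}), the class of $X(ux,z)$ modulo $q^{k+\ell+1}$ does not depend on $z$, and similarly for the other three words. So (\ref{eq product}) implies
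\begin{equation}\label{eq cong}
X(u,\varphi_x(0))\equiv\lambda\,X(u',\varphi_x(0))\pmod{q^{k+\ell+1}}.
\end{equation}

Let $h=\lfloor\ell/2\rfloor$. We claim that the solutions $x$ of (\ref{eq cong}) have at most two different prefixes of length $h$. Suppose that there are three, and let $z_1,z_2,z_3$ be the corresponding values of $\varphi_x(0)$. By Lemma \ref{lem val}(b), we have $\val(z_i-z_j)\le h-1$ for $i\ne j$. The series $\delta_i=c_uz_i+d_u$ and $\delta'_i=c_{u'}z_i+d_{u'}$ are units. Subtracting (\ref{eq cong}) for $z_1$ and $z_j$, and using (\ref{eq diff}), we find
\[
\frac{\delta'_1\delta'_j}{\delta_1\delta_j}\equiv\lambda\pmod{q^{\ell-h+1}}\qquad\text{for }j=2,3.
\]
Therefore $q^{\ell-h+1}$ divides
\[
\delta'_2\delta_3-\delta'_3\delta_2=(c_{u'}d_u-c_ud_{u'})(z_2-z_3).
\]
By (\ref{eq bcd}), the first factor on the right is $(u_k-u'_k)q$ modulo $q^2$. So the product has order at most $h$. This gives $\ell-h+1\le h$, a contradiction.

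There are thus at most $2^{1+\ell-h}$ words $x$ for each of the $2^\ell$ words $y$, and the lemma follows.
\end{proof}

\subsection{Words that differ only in the middle}

\begin{lem}\label{lem middle}
Let $0\le \ell\le K$. At most $2^{2n-3\ell+1}$ words $w$ have a partner with the same first $\ell$ letters and the same last $\ell$ letters as $w$.
\end{lem}
\begin{proof}
Write $w=xmy$ and $w'=xm'y$, where $x$ and $y$ have length $\ell$ and $m\ne m'$. There are at most $4^{n-2\ell}$ choices of $(m,m')$. Fix one of them. The equation $F_w=F_{w'}$ reads
\[
(q,1)M_x\,(M_m-M_{m'})\,M_y(\zeta,1)^T=0 .
\]
By Lemma \ref{lem val}(b), we have $M_m\ne M_{m'}$, and the columns $M_y(\zeta,1)^T$ are pairwise non-proportional over $\QQ(q)$. By (\ref{eq rows}), the same holds for the rows $(q,1)M_x$. Hence the row $(q,1)M_x(M_m-M_{m'})$ vanishes for at most one $x$, and every other $x$ allows at most one $y$. This leaves at most $2^{\ell+1}$ pairs $(x,y)$.
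\end{proof}

\subsection{Typical words}
Let $\tau_k(w)=r(u)-r(v)$, where $u$ and $v$ are the prefixes of length $k$ of $w$ and $w^\dagger$. Given $\epsilon>0$, we call $w$ \emph{$\epsilon$-typical} if $|\tau_k(w)|\le4$ for at most $\epsilon K$ values $k\in\{1,\ldots,K\}$.

\begin{lem}\label{lem typical}
For every $\epsilon>0$ there is $\eta_0>0$ such that only $O(2^{(1-\eta_0)n})$ words of length $n$ are not $\epsilon$-typical.
\end{lem}
\begin{proof}
Choose $w$ uniformly at random. The first $K$ letters of $w$ and of $w^\dagger$ are $2K$ independent uniform bits. So $\tau_1,\ldots,\tau_K$ is a random walk with independent steps $-1,0,1$ of probabilities $\frac14,\frac12,\frac14$. A sum of $i$ steps takes any given value with probability at most $\binom{2i}{i}4^{-i}\le i^{-1/2}$. Whatever the starting point, the expected number of visits to $\{-4,\ldots,4\}$ in $L$ steps is therefore at most $18\sqrt L$.

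Fix $L$ with $18\sqrt L\le\epsilon L/2$, and divide the walk into blocks of $L$ steps. The number of visits in a block lies in $[0,L]$, and its expectation conditioned on the earlier blocks is at most $\epsilon L/2$. By the Azuma--Hoeffding inequality, the probability that the complete blocks contain more than $3\epsilon K/4$ visits is exponentially small in $K$. At most $L$ times lie outside the complete blocks.
\end{proof}

\section{Main results}\label{sect main}
We first count the exceptional words, for either row of the table in section \ref{sect Jones}.

\begin{thm}\label{thm words}
There is a constant $\eta\in(0,\frac12)$ such that the number of exceptional words of length $n$ is $O(2^{(1-\eta)n})$.
\end{thm}
\begin{proof}
By the entropy bound for binomial coefficients, we can fix $\theta>0$ so small that
\begin{equation}\label{eq theta}
\sum_{m\le5\theta K}\binom Km24^m\le2^{K/16}
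\end{equation}
for all large $K$. Let $\epsilon=\theta/20$, and write typical for $\epsilon$-typical. We assume that $n$ is large.

\smallskip
\emph{Step 1. Reduction to typical pairs.} Consider the typical exceptional words that have no typical partner, and assign a partner to each of them. If two of them, $w$ and $\tilde w$, receive the same partner, then $F_w=F_{\tilde w}$. Since $\tilde w$ is typical, it is not a partner of $w$, so $\tilde w\in\{w,w^\dagger\}$. The number of these words is thus at most twice the number of words that are not typical. By Lemma \ref{lem typical}, it remains to count the words $w$ that occur in a coincidence $(w,w')$ with $w$ and $w'$ both typical.

For such a coincidence, at most $2\epsilon K+1$ of its states at times $0,\ldots,K-1$ are not separated. We call a separated state \emph{full} if it has four children, and \emph{deficient} otherwise.

\smallskip
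\emph{Step 2. Many deficient states.} Suppose that the coincidence passes through at least $\theta K$ deficient states. By Lemma \ref{lem step}, a deficient state has at most three children, and every state has at most $16$. So the product of the numbers of children along its path from time $0$ to time $K-1$ is at most
\[
B=4^K\,(3/4)^{\theta K}\,4^{2\epsilon K+1}=4^{K+1}\big(3\cdot4^{-9/10}\big)^{\theta K}.
\]
Walk down the tree from the root, choosing a child uniformly at random at each step. The state at time $K$ of our coincidence is reached with probability at least $1/B$. Hence there are at most $B$ such states, and at most $2B$ such words $w$. Since $3\cdot4^{-9/10}<1$, this is an exponentially small proportion of $2^n$.

\smallskip
\emph{Step 3. Few deficient states.} Now suppose that the coincidence passes through fewer than $\theta K$ deficient states. Then at most $2\theta K$ of its states at times $0,\ldots,K-1$ are not full. Consider its state at time $K$. Call an interval of positions \emph{admissible} if it is a single position, or all its positions are straight, or all its positions are crossed.

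In one step, $\tau$ and $\tau'$ change by at most $1$. So the sign of $\tau\tau'$ is constant along consecutive full states, and by Lemma \ref{lem step} the positions appended to these states form an admissible interval. Therefore $\{1,\ldots,K\}$ has a partition into at most $4\theta K+1\le5\theta K$ admissible intervals.

We replace this partition by the one obtained by repeatedly removing the longest admissible final segment. Subintervals of admissible intervals are admissible, so this does not increase the number of intervals. Label each interval straight or crossed if all its positions are so, choosing either label if both apply. The remaining intervals are single positions, which we label free. By construction, a position immediately before a straight interval is not straight, and a position immediately before a crossed interval is not crossed.

Let $\ell_0$ be the length of the interval that contains position $1$. Suppose first that $\ell_0>3K/4$. Then one of the partners $w'$ and $w'^\dagger$ has the same first and last $\lceil3K/4\rceil$ letters as $w$. By Lemma \ref{lem middle}, there are at most $2^{7n/8+3}$ such words $w$.

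Suppose now that $\ell_0\le3K/4$. There are at most $\binom Km3^m$ labeled partitions into $m$ intervals. Fix one of them, and choose the letters of the state one interval at a time, from left to right. The first interval allows at most $4\cdot4^{\ell_0}$ choices. Every later interval, of length $\ell$ say, allows at most $8\cdot4^\ell2^{-\ell/2}$ choices. Indeed, this follows from Lemma \ref{lem copy} if the interval is straight or crossed, and a free position allows at most $16$ choices. So the labeled partition accounts for at most
\[
8^m\,4^K\,2^{-(K-\ell_0)/2}\le8^m\,4^K\,2^{-K/8}
\]
states. By (\ref{eq theta}), the total is at most $4^K2^{-K/16}$ states, and each of them comes from at most two words $w$.

All the sets of words that we have counted are exponentially small proportions of $2^n$, and the theorem follows.
\end{proof}

We take the same $\eta$ for both rows of the table.

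\begin{thm}\label{thm main}
The number of exceptional 2-bridge links with $c$ crossings is $O(2^{(1-\eta)c})$. In particular, the Jones polynomial distinguishes all but a proportion $O(2^{-\eta c})$ of the 2-bridge knots with $c$ crossings from every other 2-bridge link, and the same holds for the 2-bridge links with two components.
\end{thm}
\begin{proof}
By Proposition \ref{prop Jones} and section \ref{sect links}(b), the link $C(w)$ is exceptional if and only if the word $w$ is exceptional for $F=J$. Now apply Theorem \ref{thm words} with $n=c-2$, together with section \ref{sect links}(c).
\end{proof}

\begin{cor}\label{cor count}
The 2-bridge knots with $c$ crossings have $2^{c-2}/3+O(2^{(1-\eta)c})$ different Jones polynomials.
\end{cor}
\begin{proof}
This follows from Theorem \ref{thm main} and section \ref{sect links}(c).
\end{proof}

\begin{thm}\label{thm q}
Among the $2^{c-2}$ reduced fractions $a/p\in(0,1)$ whose continued fraction has entry sum $c$, all but $O(2^{(1-\eta)c})$ have the following property. If $a'/p'\in(0,1)$ is reduced and has the same $q$-deformed denominator as $a/p$, then $p'=p$, and $a'=a$ or $aa'\equiv-1\pmod p$.
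\end{thm}
\begin{proof}
Apply Theorem \ref{thm words} with $F=Q$ and $n=c-2$. By Lemma \ref{lem frac}, we have $p(w^\dagger)=p(w)$ and $a(w)a(w^\dagger)\equiv-1\pmod{p(w)}$.
\end{proof}

\subsection{Bounds that hold for every link}
The product formula also restricts the partners of each individual word.

\begin{thm}\label{thm every}
Let $F=J$ or $F=Q$, and let $w$ be a word of length $n\ge2$.
\begin{itemize}
\item[{\rm(a)}] The word $w$ has at most $2^{O(n/\log n)}$ partners.
\item[{\rm(b)}] If $p(w)$ is prime, then $w$ has no partner.
\end{itemize}
\end{thm}
\begin{proof}
(a) Let $Y_w=(q^2,1)M_w(\zeta,1)^T$, so that $X(w,\zeta)=Y_w/F_w$. If $F_{w'}=F_w$, then $Y_{w'}Y_{w'^\dagger}=Y_wY_{w^\dagger}$ by Proposition \ref{prop product}. Set $q=2$. Then $Y_{w'}(2)$ is a positive divisor of the integer $Y_w(2)Y_{w^\dagger}(2)\le 2^{O(n)}$, which has $2^{O(n/\log n)}$ divisors \cite[Theorem 317]{HW}.

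By (\ref{eq X}), the number $Y_{w'}(2)$ determines $\varphi_{0w'}(\zeta)$ at $q=2$. This in turn determines $w'$, because its length is known and $\varphi_0$ and $\varphi_1$ map $(0,\infty)$ injectively into the disjoint intervals $(0,1)$ and $(1,\infty)$.

(b) Suppose $F_{w'}=F_w$. Setting $q=1$ gives $p(w')=p(w)=p$. By (\ref{eq X}), the rational function $X(w,\zeta)$ has value $1$ and derivative $a(w)/p$ at $q=1$. Differentiating (\ref{eq product}), we obtain
\[
a(w)+a(w^\dagger)=a(w')+a(w'^\dagger).
\]
By Lemma \ref{lem frac}, the products $a(w)a(w^\dagger)$ and $a(w')a(w'^\dagger)$ are congruent modulo $p$. Hence $p$ divides $(a(w')-a(w))(a(w')-a(w^\dagger))$, and so $w'\in\{w,w^\dagger\}$.
\end{proof}

For $F=Q$, part (b) is the arithmetic conjecture of \cite{KMRWY}. For Jones polynomials, the congruence used in its proof can also be read from Mullins' formula for the Casson--Walker invariant of a double branched cover \cite{M} and the congruence for equal Dedekind sums in \cite{JRW}. We claim no priority for part (b).

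Finally, we show that the exceptional links are themselves exponentially numerous. The construction is of the type used in \cite{K1,LR}.

\begin{prop}\label{prop lower}
For every word $y$ and every $j\ge1$, the words
\[
w=y\,00\,y\,01^j0\,y\qquad\text{and}\qquad w'=y\,01^j0\,y\,00\,y
\]
satisfy $J_w=J_{w'}$. For $c\ge13$, there are at least $2^{c/3-5}$ exceptional 2-bridge links with $c$ crossings.
\end{prop}
\begin{proof}
Let $e=(0,1)$, $f=(1,1-q)^T$ and $N=M_{0y0}$. Then $J_x=eM_{0x0}f$ for every word $x$, and $M_1^j=q^j\,\mathrm{Id}+(1+q+\cdots+q^{j-1})fe$. Therefore $J_w=eN^2M_1^jNf$ and $J_{w'}=eNM_1^jN^2f$ are both equal to
\[
q^j\,eN^3f+(1+q+\cdots+q^{j-1})\,(eNf)(eN^2f).
\]
Clearly $w'\ne w$, and $w'\ne\rev w$ unless $y$ is a palindrome. Write $c=3k+6+j$ with $j\in\{1,2,3\}$, so that $k\ge2$. At least $2^{k-1}$ words $y$ of length $k$ are not palindromes. They give at least $2^{k-2}\ge2^{c/3-5}$ exceptional links with $c$ crossings.
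\end{proof}

\subsection{Examples}

\subsubsection{The figure eight knot}
For $w=01$, we have $p/a=5/2$ and
\[
J_w=1+q+q^2+q^3+q^4,\qquad Q_w=1+q+2q^2+q^3 .
\]
Since $P_w=\kappa(1+2q+q^2+q^3)$, equation (\ref{eq det}) becomes
\[
J_w^2+q^3(1-q)^2=(1-q+q^2)(1+2q+q^2+q^3)(1+q+2q^2+q^3).
\]

\subsubsection{The outer letters}
Write $J_w=\sum_i v_iq^i$, and let $n\ge1$. By (\ref{eq X}), we have $X(w,q)\equiv1-w_1q\pmod{q^2}$. Comparing the coefficients of $q$ in (\ref{eq Jproduct}) gives
\[
v_{n+1}-v_1=1-w_1-w_n .
\]
The coefficients $v_1$ and $v_{n+1}$ are computed in \cite{LS}, and each of them depends on the whole continued fraction. Their difference depends only on its two ends. The product formula extends this cancellation to all orders.

\subsubsection{An exceptional pair}
Taking $y=01$ and $j=1$ in Proposition \ref{prop lower}, we obtain the knots with 13 crossings given by
\[
[2,1,3,1,1,1,2,2]=\frac{245}{88}\qquad\text{and}\qquad[2,1,1,1,2,1,3,2]=\frac{245}{93}.
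\]
The inverses of $88$ and $93$ modulo $245$ are $142$ and $137$, so the knots are different. As the proof of Theorem \ref{thm every}(b) requires, $88+142=93+137$.

\end{document}
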